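\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Szu}{\operatorname{Sz}_u}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Duality and a sharp Zippin theorem.]{Borel duality and a sharp isometric version of Zippin's theorem.}
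\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Borel set $\B$ of Banach spaces with separable dual, we construct a space $Z$ with a monotone shrinking basis and a Borel family of \emph{isometric} embeddings of the members of $\B$ into $Z$ (Theorem \ref{main}). The Szlenk index of $Z$ is the least possible. If the members of $\B$ are reflexive, so is $Z$, and the index of $Z^*$ is also the least possible. If they are uniformly superreflexive, $Z$ is superreflexive. In particular, every separable superreflexive space embeds isometrically into a superreflexive space with a monotone basis. We also answer a question of Braga by showing that no Borel map gives the dual of every space with separable dual, even up to isomorphism (Theorem \ref{nodual}).
\end{abstract}
\maketitle

\section{Introduction.}

This paper concerns two problems about the class $\SD$ of Banach spaces with separable dual, regarded as a subset of the standard Borel space $\SB$ of separable Banach spaces: (i) whether $X\mapsto X^*$ can be realized by a single Borel map on $\SD$, and (ii) how small a space with a basis can be if it contains all the members of a Borel set $\B\subset\SD$. Both come from the work of B. M. Braga \cite{Br}.

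Extending a result of P. Dodos \cite{D}, Braga proved the following.

\begin{theorem}\label{braga}\textbf{(Braga, 2015)}
Let $\B\subset\SD$ be Borel. There are a Borel map $X\in\B\mapsto X^\bullet\in\SB$ and a Borel function $(X,x,g)\mapsto\langle g,x\rangle_X$, defined for $x\in X$ and $g\in X^\bullet$, such that $g\mapsto\langle g,\cdot\rangle_X$ is a linear isometry of $X^\bullet$ onto $X^*$.
\end{theorem}

He asked whether one Borel map can work on all of $\SD$ \cite[Problem 4]{Br}. The answer is negative, even if we give up both the pairing and the isometry.

\begin{theorem}\label{nodual}
There is no Borel map $X\in\SD\mapsto X^\bullet\in\SB$ such that $X^\bullet$ is isomorphic to $X^*$ for all $X\in\SD$.
\end{theorem}

Our main result concerns the second problem. M. Zippin \cite{Z} showed that each $X\in\SD$ embeds into a space with a shrinking basis. Dodos and V. Ferenczi \cite{DF} showed that one such space suffices for an analytic subset of $\SD$. Braga \cite[Theorem 5]{Br} showed that, on a Borel set, the embeddings can be chosen in a Borel way with distortion at most $10$.

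For a nonempty $\B\subset\SD$, let $\Szu(\B)$ be the least ordinal $\omega^\alpha$, with $\alpha\geq1$, such that
$$\sup_{X\in\B}\Sz(X,\eps)<\omega^\alpha\quad\text{for every }\eps>0,$$
where $\Sz(X,\eps)$ is the $\eps$-Szlenk index. If the members of $\B$ are reflexive, define $\Szu(\B^*)$ in the same way from their duals. We call $\B$ \emph{uniformly superreflexive} if the $\ell_2$-sum of its members is superreflexive.

\begin{theorem}\label{main}
Let $\B\subset\SD$ be nonempty and Borel, and let $\A=\{(X,x)\mid X\in\B,\ x\in X\}$. There are a space $Z\in\SD$ with a monotone shrinking basis and Borel maps
$$\Psi:\B\to\SB(Z)\quad\text{and}\quad\psi:\A\to Z$$
such that $\psi(X,\cdot)$ is a linear isometry of $X$ onto $\Psi(X)$ for all $X\in\B$, and
\begin{enumerate}[(i)]
\item $\Sz(Z)=\Szu(\B)$,
\item if every $X\in\B$ is reflexive, then $Z$ is reflexive and $\Sz(Z^*)=\Szu(\B^*)$,
\item if $\B$ is uniformly superreflexive, then $Z$ is superreflexive.
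\end{enumerate}
\end{theorem}

All three conclusions are optimal. Suppose that the members of $\B$ embed with a common distortion into an infinite dimensional $Z'\in\SD$, which need not have a basis. Then $\Sz(Z')\geq\Szu(\B)$. If $Z'$ is reflexive, then $\Sz(Z'^*)\geq\Szu(\B^*)$, and if $Z'$ is superreflexive, then $\B$ is uniformly superreflexive (see Section \ref{notation}).

The theorem applies to singletons, to the Borel set $\{X\mid\Sz(X)\leq\omega^\alpha\}$, and to the Borel set of spaces with a prescribed modulus of convexity. This gives two corollaries.

\begin{cor}\label{corsuper}
Every separable superreflexive space embeds isometrically into a superreflexive space with a monotone basis. Moreover, for each function $\delta:(0,2]\to(0,1)$, one such space contains isometrically every separable space whose modulus of convexity is at least $\delta$.
\end{cor}

\begin{cor}\label{corszlenk}
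Every infinite dimensional $X\in\SD$ embeds isometrically into a space with a monotone shrinking basis and the same Szlenk index. For each $\alpha<\omega_1$, a space with a monotone shrinking basis and Szlenk index at most $\omega^{\alpha+1}$ contains isometrically every separable $X$ with $\Sz(X)\leq\omega^\alpha$.
\end{cor}

The closest earlier results are the following. O. Kurka \cite{K2} obtained isometric embeddings of an analytic subset of $\SD$ into a space with a monotone shrinking basis, reflexive if the members are. His theorem gives no bound on the Szlenk index and does not address the Borel dependence of the embeddings. Th. Schlumprecht \cite{Sch} embedded a single space isomorphically into a space with a shrinking basis while preserving $\Sz(X)$ and, in the reflexive case, $\Sz(X^*)$. The isomorphic form of the second part of Corollary \ref{corszlenk} is due to R. Causey \cite{Ca}, after \cite{FOSZ}.

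We know of no earlier proof of the first part of Corollary \ref{corsuper}, even for isomorphic embeddings into spaces with finite dimensional decompositions. E. Odell and Schlumprecht \cite{OS} embed superreflexive spaces into reflexive spaces with decompositions satisfying $(p,q)$-estimates, but these estimates do not imply superreflexivity. Universal spaces for classes of superreflexive spaces are also proposed in the preprint \cite{To}, by a different approach which we do not use.

Our methods leave one isometric question open.

\begin{problem}
If the members of $\B$ have a common modulus of convexity, can the norm of $Z$ in Theorem \ref{main} be uniformly convex?
\end{problem}

The proof of Theorem \ref{main} has two parts. First we embed each $X$ into a space with a basis. Following Schlumprecht \cite{Sch}, who builds on a blocking argument of W. B. Johnson \cite{Jo}, we remove a sparse sequence of blocks from a Markushevich decomposition of $X$, so that the quotient has a finite dimensional decomposition. Schlumprecht takes a supremum over all choices of the removed blocks. We choose them at random and take an $L_2$-average, which is what preserves superreflexivity. To pass to a basis, we combine Pe\l czy\'nski's device of repeating each block \cite{Pe} with a norm modelled on Rosenthal's spaces \cite{Ro}.

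In the second part we arrange these bases along a countable tree, as in \cite{Sc,AD}, using rational norms as in \cite{K1}. Our norm on the tree is a weighted variant of the Baire sums of \cite{AD}, in the spirit of the interpolation spaces of \cite{PX}. The main point is to prove that it preserves both Szlenk indices and superreflexivity.

\section{Notation.}\label{notation}

All spaces are real. $\SB$ is the set of closed subspaces of $C(\Delta)$, where $\Delta$ is the Cantor set, with the Effros--Borel structure, and $\SB(Z)=\{X\in\SB\mid X\subset Z\}$. We fix Borel maps $d_n:\SB\to C(\Delta)$ such that $(d_n(X))_n$ is dense in $X$ \cite[Theorem 12.13]{Ke}. The closed unit ball of $X$ is $B_X$. For sequences $s,t$, we write $s\preceq t$ if $t$ extends $s$.

For a weak$^*$ compact $K\subset X^*$, let $s_\eps(K)$ be the set of points of $K$ all of whose relative weak$^*$ neighborhoods have diameter greater than $\eps$. The iterates $s_\eps^\zeta$ are defined by taking intersections at limit ordinals. Then $\Sz(X,\eps)$ is the least $\zeta$ with $s^\zeta_\eps(B_{X^*})=\emptyset$, and $\Sz(X)=\sup_\eps\Sz(X,\eps)$. We use the following facts (see \cite{La}).
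\begin{enumerate}[(S1)]
\item If $X\in\SD$ is infinite dimensional, then $\Sz(X)=\omega^\alpha$ for some $1\leq\alpha<\omega_1$, and $\Sz(X,\eps)<\Sz(X)$ for all $\eps$.
\item If $X$ embeds into $Z$ with distortion $C$, then $\Sz(X,2C\eps)\leq\Sz(Z,\eps)$. If $Z$ is reflexive, also $\Sz(X^*,C\eps)\leq\Sz(Z^*,\eps)$.
\item The Szlenk index is bounded below $\omega_1$ on analytic subsets of $\SD$, and the sets $\{X\mid\Sz(X)\leq\xi\}$ are Borel for $\xi<\omega_1$ \cite{Bo}.
\item If $K$ is a countable compact space with an empty Cantor--Bendixson derivative of some order less than $\omega^\alpha$, then $\Sz(C(K))\leq\omega^\alpha$ (\cite{Sa}; see also \cite[Theorem C]{Sch}).
\end{enumerate}
The lower bounds stated after Theorem \ref{main} follow from (S1) and (S2). By (S3) and Theorem \ref{braga}, the ordinals in Theorem \ref{main} are countable.

For a martingale $(M_k)_{k=0}^m$, put $dM_k=M_k-M_{k-1}$. It is \emph{dyadic} if its filtration is generated by $m$ independent signs. We use the following facts about a Banach space $Y$ (see \cite{Pi2}).
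\begin{enumerate}[(R1)]
\item If $Y$ is superreflexive, so are its subspaces, its quotients, the spaces $L_2(\mu;Y)$, and its direct sum with another superreflexive space. An $\ell_2$-sum of spaces with a common modulus of convexity is superreflexive.
\item If $Y$ is not superreflexive, there is $\eps>0$ such that $B_Y$ contains arbitrarily long dyadic martingales with $\|dM_k\|\geq\eps$ everywhere, for all $k$.
\item If $Y$ is superreflexive, then for every sufficiently large $q$ there is $C$ such that
$$\sum_{k=1}^m\E\|dM_k\|^q\leq C\,\E\|M_m\|^q\quad\text{and}\quad\sum_i\|y_i\|^q\leq C\Big\|\sum_iy_i\Big\|^q$$
for all martingales in $Y$ \cite{Pi} and all finite monotone basic sequences in $Y$ \cite{GG,Ja}.
\end{enumerate}
By (R1), spaces which embed with a common distortion into one superreflexive space form a uniformly superreflexive family.

A \emph{finite dimensional decomposition} (FDD) of $Y$ is a sequence of finite rank projections with $P_0=0$, $P_mP_n=P_{\min(m,n)}$ and $P_ny\to y$ for all $y$. Its \emph{components} $(P_n-P_{n-1})Y$ are allowed to be zero. For an interval $A=(m,n]$ of integers, $y\in Y$ and $f\in Y^*$, we write $Ay=(P_n-P_m)y$ and $Af=(P_n-P_m)^*f$. In every family of FDDs that we consider, the projections are uniformly bounded. The letter $C$ denotes constants which may change from line to line.

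\section{Duality on Banach spaces.}

We attach to each tree a space whose dual detects the infinite branches. Give $K=\N^{<\N}\cup\N^\N$ the compact metrizable topology generated by the cones $K_t=\{k\in K\mid t\preceq k\}$, $t\in\N^{<\N}$, and their complements. For $k\in K$, let $H_k$ be the closed span of the first $|k|$ unit vectors of $\ell_2$, so that $H_k=\ell_2$ if $k$ is infinite. For a nonempty tree $T$ on $\N$, with set of infinite branches $[T]$, let
$$X_T=\overline{\spn}\{1_{K_t}h\mid t\in T,\ h\in H_t\}\subset C(K;\ell_2).$$
Once we fix an isometric copy of $C(K;\ell_2)$ in $C(\Delta)$, the map $T\mapsto X_T\in\SB$ is Borel.

\begin{lemma}\label{dualtree}
If $[T]$ is countable, then $X_T^*$ is isometric to $\big(\bigoplus_{k\in T\cup[T]}H_k\big)_{\ell_1}$.
\end{lemma}

\begin{proof}
The set $L=T\cup[T]$ is countable and compact. The value of $x\in X_T$ at $k\in K$ equals its value at the longest initial part of $k$ lying in $L$. So restriction embeds $X_T$ isometrically into $C(L;\ell_2)$, whose dual is $\ell_1(L;\ell_2)$. As $x(k)\in H_k$, the natural contraction from the $\ell_1$-sum to $X_T^*$ is onto.

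Take distinct $k_1,\dots,k_n\in L$ and finitely supported unit vectors $h_i\in H_{k_i}$. There are disjoint sets $U_i\ni k_i$, each obtained from a cone $K_t$ with $t\in T$ and $h_i\in H_t$ by removing finitely many smaller cones with vertices in $T$. Then $x=\sum_i1_{U_i}h_i$ belongs to $B_{X_T}$ and $x(k_i)=h_i$. Hence the contraction is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodual}]
Let WF be the set of well-founded trees and UB the set of trees with exactly one infinite branch. No Borel set $S$ contains UB and is disjoint from WF. This is a result of Becker (see \cite[35.2]{Ke}), and we recall the reason. Each Borel $B\subset\Delta$ is the one-to-one projection of a closed subset of $\Delta\times\N^\N$. The section trees give a continuous map which sends $B$ into UB and $\Delta\setminus B$ into WF. Every Borel set would thus be a continuous preimage of $S$, and the Borel hierarchy would collapse.

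By Lemma \ref{dualtree}, $X_T\in\SD$ for $T\in\mathrm{WF}\cup\mathrm{UB}$. If $T\in\mathrm{WF}$, then $X_T^*$ embeds into the Schur space $E=(\bigoplus_{t\in\N^{<\N}}H_t)_{\ell_1}$. If $T\in\mathrm{UB}$, then $X_T^*$ contains $\ell_2$. The sets
$$\{Y\in\SB\mid \ell_2\text{ embeds into }Y\}\quad\text{and}\quad\{Y\in\SB\mid Y\text{ embeds into }E\}$$
are disjoint and analytic \cite{Bo}, so Lusin's theorem gives a Borel set separating them. If $X\mapsto X^\bullet$ existed, the preimage of this set under $T\mapsto (X_T)^\bullet$ would be relatively Borel in $\mathrm{WF}\cup\mathrm{UB}$ and would separate UB from WF, a contradiction.
\end{proof}

\section{A sharp Borel parametrized version of Zippin's theorem.}

Fix a nonempty Borel set $\B\subset\SD$ and write $\Szu(\B)=\omega^\alpha$. In the \emph{reflexive case}, when all members of $\B$ are reflexive, write also $\Szu(\B^*)=\omega^\beta$.

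\subsection{Block estimates for the Szlenk index.}

We first introduce two properties of FDDs which control the Szlenk indices and are stable under $L_2$-averages.

Fix finite sets of ordinals $\{0\}\subset O_1\subset O_2\subset\cdots$ whose union contains all ordinals below $\omega^\alpha$ and, in the reflexive case, below $\omega^\beta$. For $\xi\geq1$, let $\cF_\xi$ consist of the sets $\{n_1<\dots<n_m\}$, $m\geq0$, for which there are ordinals
$$\xi=\xi_0>\xi_1>\dots>\xi_m\quad\text{with }\xi_i\in O_{n_i}\text{ for }1\leq i\leq m.$$
This family increases with $\xi$ and contains the singletons. It is closed under taking subsets and under moving elements to the right. By K\"onig's lemma it is compact in $2^\N$. By induction on $\zeta$, a member of its $\zeta$-th Cantor--Bendixson derivative has a witness with $\xi_m\geq\zeta$. So the derivative of order $\xi+1$ is empty, and (S4) gives
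\begin{equation}\label{samuel}
\Sz(C(\cF_\xi))\leq\omega^\alpha\quad\text{if }\xi<\omega^\alpha.
\end{equation}

A \emph{system} is a finite sequence $(a_i,A_i)$, where $A_1<A_2<\cdots$ are nonempty finite intervals of $\N$, $a_i\geq0$ and $\sum a_i\leq1$. It is \emph{$(\xi,\delta)$-small} if
$$\sum_{i\,:\,\max A_i\in F}a_i\leq\delta\quad\text{for all }F\in\cF_\xi.$$
We will often use the following \emph{shifting principle}, which follows from the closure properties of $\cF_\xi$. A $(\xi,\delta)$-small system stays so if we discard some terms and replace the remaining $A_i$ by successive intervals $A_i'$ with $\max A_i'\leq\max A_i$.

A family $\cY$ of spaces with FDDs satisfies $U(\alpha)$ if for each $\eps>0$ there are $\xi<\omega^\alpha$ and $\delta>0$ such that
$$\sum_ia_i\|A_if\|\leq\eps\|f\|$$
for all $Y\in\cY$, all $f\in Y^*$ and all $(\xi,\delta)$-small systems. It satisfies $L(\beta)$ if the same holds for vectors $y\in Y$ in place of $f$, with $\xi<\omega^\beta$. Both properties are stable under uniformly equivalent renormings and under finite unions of families.

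\begin{lemma}\label{perm}
\begin{enumerate}[(a)]
\item Let $1<q<\infty$. The inequality defining $L(\beta)$ can be replaced by $\sum a_i\|A_iy\|^q\leq\eps\|y\|^q$, and similarly for $U(\alpha)$. The inequality defining $U(\alpha)$ can also be replaced by
$$\Big\|\sum a_iy_i\Big\|^q\leq\eps\sum a_i\|y_i\|^q\quad\text{whenever }y_i=A_iy_i.$$
In particular, $\ell_q$-sums of finite dimensional spaces have both properties.
\item Suppose that for each $Y\in\cY'$ there are a finite measure space and linear maps $\Theta_s:Y\to Y_s\in\cY$, defined on finitely supported vectors, such that
$$\|y\|^2=\int\|\Theta_sy\|^2\,ds\quad\text{and}\quad\Theta_sP_n=P_{n(s)}\Theta_s,$$
where $n(s)\leq n$ is nondecreasing in $n$. Then each of the two properties passes from $\cY$ to $\cY'$.
\item Suppose that each component of each $Y\in\cY$ is nonzero and has a basis $2$-equivalent to an orthonormal basis. Then each of the two properties passes to the bases obtained by concatenation.
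\end{enumerate}
\end{lemma}

\begin{proof}
(a) The exponent is irrelevant by H\"older's inequality and the uniform bound on the projections. Applying H\"older's inequality to $f(\sum a_iy_i)=\sum a_i(A_if)(y_i)$ shows that $U(\alpha)$ implies the displayed estimate. For the converse, choose $y_i=A_iy_i$ with $\|y_i\|\leq C$ and $f(y_i)=\|A_if\|$. The last assertion holds because $a_i\leq\delta$ in a $(\xi,\delta)$-small system.

(b) By the shifting principle, the inequalities in (a) with $q=2$ hold in each $Y_s$ for the images of the intervals $A_i$. Now integrate.

(c) The basis constants are uniformly bounded. Take a $(\xi,\delta)$-small system for the basis. If $A_i$ meets at least two components, let $A_i^+$ be the interval of the components it meets. Then $\|A_iy\|\leq C\|A_i^+y\|$ and $\max A_i^+\leq\max A_i$. Taking these intervals alternately, we obtain two $(\xi,\delta)$-small systems for the FDD, which control their contribution.

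Every other $A_i$ lies in one component. Let $s_c$ and $b_c$ be the sum and the maximum of the weights of the intervals lying in the $c$-th component, and let $y_c$ be the corresponding part of $y$. Since the components are uniformly Euclidean, these intervals contribute at most
$$C\sum_c(s_cb_c)^{1/2}\|y_c\|\leq C\Big(\sum_cb_c\|y_c\|^2\Big)^{1/2}.$$
The system $(b_c,\{c\})$ is $(\xi,\delta)$-small by the shifting principle, so (a) applies. The same argument works for functionals.
\end{proof}

\begin{lemma}\label{szlenk}
If $Y$ satisfies $U(\alpha)$, then its FDD is shrinking and $\Sz(Y)\leq\omega^\alpha$. If it also satisfies $L(\beta)$, then $Y$ is reflexive and $\Sz(Y^*)\leq\omega^\beta$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and take $\xi,\delta$ from $U(\alpha)$. Let $\chi_n\in C(\cF_\xi)$ be the indicator of $\{F\mid n\in F\}$. The sequence $(\chi_n)$ is pointwise null, hence weakly null.\medskip

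\textbf{Claim:} If $f\in s^\zeta_{4\eps}(B_{Y^*})$ and $A_1<\dots<A_m$, $m\geq0$, satisfy $\|A_if\|>\eps$ for all $i$, then some $\pi\in s^\zeta_{\delta/2}(B_{C(\cF_\xi)^*})$ satisfies $\pi(\chi_{\max A_i})\geq\delta$ for all $i$.\medskip

Let $\zeta=0$. No weights with sum $1$ make $(a_i,A_i)$ a $(\xi,\delta)$-small system, so the minimax theorem gives a probability measure $\pi$ as required. Limit stages follow by compactness.

Suppose that $f\in s^{\zeta+1}_{4\eps}(B_{Y^*})$, and let $p=\max A_m$ (or $p=0$ if $m=0$). The functionals $g\in s^\zeta_{4\eps}(B_{Y^*})$ with $\|P_p^*(g-f)\|<\eps$ and $\|A_ig\|>\eps$ for all $i$ form a set of diameter greater than $4\eps$. So one of them has $\|g-P_p^*g\|>\eps$, and then $\|(p,n]g\|>\eps$ for all large $n$. Apply the inductive hypothesis to $g$ and $A_1,\dots,A_m,(p,n]$ to get measures $\pi_n$. Let $\pi$ be the weak$^*$ limit of a subsequence. Since $\pi_n(\chi_n)\geq\delta$ and $\pi(\chi_n)\to0$, we have $\liminf\|\pi_n-\pi\|\geq\delta$. Hence $\pi$ lies in the next derived set, and the claim is proved.

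The claim with $m=0$, together with \eqref{samuel}, gives $\Sz(Y)\leq\omega^\alpha$. If the FDD were not shrinking, then for some $\eps$ and $f\in B_{Y^*}$ there would be infinitely many successive intervals with $\|A_if\|>\eps$. The claim with $\zeta=0$ and compactness would give $\pi$ with $\pi(\chi_n)\geq\delta$ infinitely often, which is impossible.

Finally, $L(\beta)$ applied to the vectors $P_n^{**}y^{**}\in Y$ shows that the dual FDD of $Y^*$ satisfies $U(\beta)$. So it is shrinking too, $Y$ is reflexive, and $\Sz(Y^*)\leq\omega^\beta$.
\end{proof}

\subsection{Embedding the members of $\B$ into spaces with FDDs.}

By Theorem \ref{braga}, we may choose a dense sequence in $X^*$ whose norms and values are Borel in $X\in\B$. Apply Markushevich's alternating Gram--Schmidt procedure to this sequence and to $(d_n(X))$. We obtain a biorthogonal system $(x_n,f_n)$, Borel in $X$, whose two spans are dense in $X$ and $X^*$. If $\dim X<\infty$, we complete it with zeros.

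Each further choice of integers, finite sets, rational weights or polytopes will be the first one in a fixed countable list that satisfies the stated requirements. The requirements can be tested on rational combinations of the $x_n$ and $f_n$, so these choices are Borel in $X$.

Given $0=n_0<n_1<\cdots$, put $R_jx=\sum_{n\leq n_j}f_n(x)x_n$ and $R_{-1}=0$. The rank used in the next proof is a variant of the $\ell_1^+$-index of \cite{AJO}.

\begin{lemma}\label{block}
We can choose $(n_j)$ and integers $\ell_1<\ell_2<\cdots$, Borel in $X$, with the following properties.
\begin{enumerate}[(a)]
\item For $x\in X$ and $j\geq1$ there is $x'\in R_{j+1}X$ with $R_jx'=R_jx$ and $\|x'\|\leq(1+2^{-j})\|x\|$. The same holds for $X^*$ and the projections $R_j^*$.
\item For each $r\in\N$ there is $\xi_r<\omega^\alpha$, independent of $X$, such that the following holds. If $r\leq i_1<j_1<i_2<\dots<i_m<j_m$, $v_s\in B_X\cap(R_{j_s}-R_{i_s})X$, and some $f\in B_{X^*}$ has $f(v_s)\geq2/r$ for all $s$, then $\{\ell_{j_1},\dots,\ell_{j_m}\}\in\cF_{\xi_r}$.
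\item In the reflexive case, (b) also holds with $X$ and $X^*$ interchanged and with ordinals below $\omega^\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the set of rational combinations of the $x_n$ of norm at most $1$, and let $D^{>n}=D\cap\spn\{x_i\mid i>n\}$. Any sequence $v_n\in D^{>n}$ is weakly null. Let $\cT_r^0$ consist of the finite sets $S\subset D$ whose convex hull is at distance at least $1/r$ from $0$, including $S=\emptyset$. Put
$$\cT_r^{\zeta+1}=\{S\in\cT_r^\zeta\mid\forall n\ \exists v\in D^{>n}\ \ S\cup\{v\}\in\cT_r^\zeta\},$$
and take intersections at limit ordinals. For countable $\zeta$, membership in $\cT_r^\zeta$ is a Borel condition on $X$.

If $S\in\cT_r^\zeta$, then some $f\in s^\zeta_{1/(2r)}(B_{X^*})$ satisfies $f\geq1/r$ on $S$. For $\zeta=0$ this is the Hahn--Banach theorem, and limit stages follow by compactness. At a successor stage, take $v_n\in D^{>n}$ with $S\cup\{v_n\}\in\cT_r^\zeta$, and corresponding functionals $g_n$. A subsequence of $(g_n)$ has a weak$^*$ limit $f$. Since $f(v_n)\to0$, we have $\liminf\|g_n-f\|\geq1/r$, as required.

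Let $\xi_r=\sup_{X\in\B}\Sz(X,1/(2r))<\omega^\alpha$. Each $S\in\cT_r^0$ then has a rank $\rho_r(S)<\xi_r$, the largest $\zeta$ with $S\in\cT^\zeta_r$. For all large $n$,
\begin{equation}\label{drop}
\rho_r(S\cup\{v\})<\rho_r(S)\quad\text{whenever }v\in D^{>n}\text{ and }S\cup\{v\}\in\cT_r^0.
\end{equation}

Suppose that $n_j$ has been chosen. Take a finite set $D_j\subset D\cap R_jX$, containing $D_{j-1}$, which includes a $1/j$-net of the unit ball of $(R_j-R_i)X$ for each $i<j$. Choose $\ell_j>\ell_{j-1}$ and $n_{j+1}>n_j$ so that, for all $r\leq j$ and all $S\subset D_j$ in $\cT_r^0$, we have $\rho_r(S)\in O_{\ell_j}$ and \eqref{drop} holds with $n=n_{j+1}$. Require also that $R_{j+1}X$ be $(1+2^{-j})$-norming for $R_j^*X^*$, and that $R^*_{j+1}X^*$ be $(1+2^{-j})$-norming for $R_jX$. By finite dimensional duality, this gives (a).

For (b), replace each $v_s$ by a point $v_s'$ of the corresponding net, so that $f(v_s')\geq1/r$. Since $i_{s+1}\geq j_s+1$, the ordinals $\rho_r(\{v_1',\dots,v_s'\})\in O_{\ell_{j_s}}$ decrease strictly with $s$. This proves (b). For (c), impose at the same time the analogous requirements on rational combinations of the $f_n$.
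\end{proof}

\begin{lemma}\label{fdd}
For each $X\in\B$ there are a space $V_X$, with an FDD $(Q_n)$ having nonzero components and $\|Q_n\|\leq2$, and a contraction $\iota:X\to V_X$, with the following properties.
\begin{enumerate}[(a)]
\item Each $f\in B_{X^*}$ equals $\iota^*v^*$ for some $v^*\in V_X^*$ with $\|v^*\|\leq2$ and $\|\iota^*Q_n^*v^*\|\leq1-2^{-n-1}$ for all $n$.
\item The family $\{V_X\}$ satisfies $U(\alpha)$ and, in the reflexive case, $L(\beta)$.
\item $V_X$ is isometric to a subspace of a quotient of $L_2(X)\oplus_2\ell_2$.
\item The components have distinguished bases. Their dimensions, the norms of rational combinations, and the coordinates of $\iota x$ are Borel in $(X,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Random quotients.} Put $E_j=(R_j-R_{j-1})X$, so that $E_0=\{0\}$. If $j\geq2$ and $f$ vanishes on $E_j$, Lemma \ref{block}(a) gives
\begin{equation}\label{cut}
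\|R_j^*f\|\leq(1+2^{1-j})\|f\|.
\end{equation}
Indeed, $f(R_jx)=f(x')$ when $x'\in R_jX$ and $R_{j-1}x'=R_{j-1}x$.

The functions $f\mapsto\|f|_{E_j}\|^2$ on $B_{X^*}$ are weak$^*$ continuous, bounded and pointwise null. So they are weakly null in $C(B_{X^*})$. Let $\eps_k=2^{-k}/100$. Mazur's theorem gives finite sets $\Lambda_k\subset\N$, with $\min\Lambda_k\geq k+4$ and $\min\Lambda_{k+1}\geq\max\Lambda_k+2$, and random variables $\gamma_k$ with range $\Lambda_k$ and rational distributions, such that
\begin{equation}\label{mazur}
\E\|f|_{E_{\gamma_k}}\|^2\leq\eps_k^2\|f\|^2\quad\text{for all }f\in X^*.
\end{equation}
Take the $\gamma_k$ independent, and independent of a variable $\tau$ with $\mathbb P(\tau=k)=2^{-k}$ for $k\geq1$. Define
$$c_k=\begin{cases}0,&0\leq k<\tau,\\ \gamma_k,&k\geq\tau,\end{cases}\qquad G_c=\overline{\spn}\bigcup_kE_{c_k},\qquad X_c=X/G_c.$$
Let $k(n)$ be the number of $k\geq1$ with $\ell_{\max\Lambda_k}\leq n$, so that $k(n)\leq n$. The operator $R_{c_{k(n)}}$ induces a projection $P_n$ on $X_c$. Since $X_c^*=G_c^\perp$, \eqref{cut} gives $\|P_n\|\leq2$. As $\bigcup_jR_jX$ is dense, $(P_n)$ is an FDD of $X_c$.\medskip

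\textbf{Claim:} The family of all $X_c$, as $X$ and $c$ vary, satisfies $U(\alpha)$ and, in the reflexive case, $L(\beta)$.\medskip

Let $f\in B_{G_c^\perp}$, and suppose that $A_1<\dots<A_m$ satisfy $\|A_sf\|>12/r$. Then $A_sf=(R_{j_s}-R_{i_s})^*f$, where $i_s,j_s$ are terms of $c$ with
$$i_s+2\leq j_s\leq i_{s+1}\quad\text{and}\quad\ell_{j_s}\leq\max A_s.$$
Discard the at most $r+1$ indices with $i_s\leq r$. For each remaining $s$, choose $x\in B_X$ with $(A_sf)(x)>12/r$. Lemma \ref{block}(a) gives $x'\in R_{j_s}X$ and $x''\in R_{i_s}X$ with
$$R_{j_s-1}x'=R_{j_s-1}x,\quad R_{i_s-1}x''=R_{i_s-1}x',\quad\|x'\|\leq2,\quad\|x''\|\leq4.$$
The vector $v_s=(x'-x'')/6$ lies in the unit ball of $(R_{j_s}-R_{i_s-1})X$. Since $f$ vanishes on $E_{i_s}$ and $E_{j_s}$, we have $f(v_s)=(A_sf)(x)/6>2/r$.

Apply Lemma \ref{block}(b) separately to the even and the odd $s$. It follows that $\{\max A_s\mid s\leq m\}$ is a union of at most $r+3$ members of $\cF_{\xi_r}$. Therefore every $(\xi_r,\delta)$-small system satisfies
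$$\sum a_i\|A_if\|\leq12/r+4(r+3)\delta,$$
which gives $U(\alpha)$.

In the reflexive case, let $y\in B_{X_c}$ be the image of $x\in B_X$, and suppose that $\|A_sy\|>12/r$. Choose $h_s\in B_{G_c^\perp}$ with $h_s(A_sy)>12/r$. Then $A_sh_s/4$ lies in the unit ball of $(R_{j_s}-R_{i_s})^*X^*$ and exceeds $2/r$ at $x$. The same counting, with Lemma \ref{block}(c), gives $L(\beta)$ and proves the claim.\medskip

\emph{The space.} Consider the quotient of $L_2(X)$ by the subspace of random vectors which lie in $G_c$ almost surely. Choosing measurably almost best approximations from $G_c$, we see that its norm is $(\E\|z\|_{X_c}^2)^{1/2}$. The $P_n$ act on it pointwise, with norm at most $2$.

Let $V_k'$ be the finite dimensional space of classes of functions of $(c_{k-1},c_k)$ with values in $(R_{c_k-1}-R_{c_{k-1}})X$. Let $V'$ be the closed span of the $V_k'$. The projection $P_n$ fixes $V_k'$ for $k\leq k(n)$ and annihilates it otherwise, so $(P_n)$ is an FDD of $V'$. Let $\iota x$ be the class of the constant function $x$. Then $P_n\iota x\in V'$, and $P_n\iota x\to\iota x$ by dominated convergence. Hence $\iota x\in V'$.

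Put $V_X=V'\oplus_2\ell_2$, and let $Q_n$ be the sum of $P_n$ and the $n$-th basis projection of $\ell_2$. Then (c) is clear, and (b) follows from the claim and Lemma \ref{perm}(b). For (d), use the unit vectors of $\ell_2$ and, in $V_k'$, the nonzero functions $1_{\{c_{k-1}=a,\,c_k=b\}}x_i$ with $n_a<i\leq n_{b-1}$. The norms are Borel because the distance to $G_c$ is the decreasing limit of the distances to $E_{c_1}+\dots+E_{c_k}$. The coordinates of $\iota x$ are the numbers $f_i(x)$ and zeros.\medskip

\emph{Lifting functionals.} For $f\in X^*$ and $j\geq3$ there is $h_j(f)\in X^*$ which agrees with $f$ on $E_j$, vanishes on $E_i$ for $|i-j|\geq2$, and has norm at most $6\|f|_{E_j}\|$. Indeed, let $h$ be a Hahn--Banach extension of $f|_{E_j}$. By Lemma \ref{block}(a), choose $h'\in R_{j+1}^*X^*$ and $h''\in R_{j-1}^*X^*$ with $R_j^*h'=R_j^*h$, $R_{j-2}^*h''=R_{j-2}^*h'$, $\|h'\|\leq2\|h\|$ and $\|h''\|\leq4\|h\|$. Then take $h_j(f)=h'-h''$.

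Given $f\in B_{X^*}$, put $f^{(0)}=f$ and $f^{(i+1)}=\sum_k\E\,h_{\gamma_k}(f^{(i)})$. By \eqref{mazur}, $\|f^{(i)}\|\leq2^{-i}$. The variable $H_k=\sum_ih_{\gamma_k}(f^{(i)})$ depends only on $\gamma_k$ and has $L_2$-norm at most $12\eps_k$. Define
$$g=\sum_{i\geq0}\Big(f^{(i)}-\sum_kh_{\gamma_k}(f^{(i)})\Big)=f+\sum_k(\E H_k-H_k).$$
The series converge absolutely, almost surely and in $L_2$. By the first expression, $g$ vanishes on every $E_{\gamma_k}$. By the second, and since $\|\E H_k-H_k\|_{L_2}\leq2^{-k-2}$, we have $\E g=f$ and $\|g\|_{L_2}\leq2$. Thus $v^*(z)=\E\,g(z)$, extended by zero on $\ell_2$, satisfies $\|v^*\|\leq2$ and $\iota^*v^*=f$.

If $k(n)=0$, then $Q_n\iota=0$. If $k=k(n)\geq1$, independence gives
$$\iota^*Q_n^*v^*=\E R_{c_k}^*g=(1-2^{-k})\,\E R_{\gamma_k}^*(f+\E H_k-H_k).$$
The functional $f+\E H_k-H_k=\E(g\mid\gamma_k)$ vanishes on $E_{\gamma_k}$. By \eqref{cut},
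$$\|\iota^*Q_n^*v^*\|\leq(1-2^{-k})(1+2^{-k-3})(1+2^{-k-2})\leq1-2^{-k-1}\leq1-2^{-n-1}.$$
This proves (a).
\end{proof}

\subsection{Embedding the members of $\B$ into spaces with rational bases.}

The strict inequality in Lemma \ref{fdd}(a) leaves room for two perturbations. The first produces a basis, and the second makes the norm rational and the embedding isometric. We identify $\R^n$ with the span of the first $n$ basis vectors.

\begin{theorem}\label{bases}
For each $X\in\B$ there are a space $Y_X$ with a monotone basis and a linear isometric embedding $\varphi_X:X\to Y_X$ such that
\begin{enumerate}[(i)]
\item $K_n(X)=B_{Y_X}\cap\R^n$ is a polytope with rational vertices,
\item $K_n(X)$ and the coordinates of $\varphi_X(x)$ are Borel in $(X,x)$,
\item the family $\{Y_X\}$ satisfies $U(\alpha)$ and, in the reflexive case, $L(\beta)$,
\item $Y_X$ is isomorphic, with an absolute constant, to a subspace of a quotient of $L_2(X)\oplus_2\ell_2\oplus_2\ell_4(\ell_2)$.
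\end{enumerate}
\end{theorem}

\begin{proof}
\emph{A basis.} Let $V_k$ be the components of $V_X$, and let $v_k$ denote the $k$-th component of $v$. Give $V_k$ a Euclidean norm $|\cdot|_k\geq\|\cdot\|$ for which a rational multiple of its distinguished basis is orthonormal. Choose integers $b_k\geq1$ with $|v_k|_k\leq b_k\|v\|$ for all $v\in V_X$, and put $N_k=(2^{k+3}b_k)^4$. Let $u_k$ be independent and uniformly distributed on $\{1,\dots,N_k\}$.

For finitely supported families $w=(w_{k,l})$, with $w_{k,l}\in V_k$ and $1\leq l\leq N_k$, set
$$\Theta_uw=\sum_kw_{k,u_k},\qquad\|w\|^2=\E\|\Theta_uw\|^2+\Big(\sum_{k,l}N_k^{-2}|w_{k,l}|_k^4\Big)^{1/2}.$$
The completion $W$ is a subspace of $L_2(V_X)\oplus_2\ell_4(\ell_2)$, so it satisfies (iv).

Order the pairs $(k,l)$ lexicographically. Under $\Theta_u$, the projection onto the pairs up to $(k,l)$ becomes $Q_k$ if $u_k\leq l$, and $Q_{k-1}$ otherwise. So the pairs form an FDD with projections of norm at most $2$. By Lemma \ref{perm}(a) and (b), these FDDs satisfy (iii). On the component $(k,l)$ the norm is $\sqrt2$-equivalent to $N_k^{-1/2}|\cdot|_k$. Concatenating the orthogonal bases of the components gives a basis of $W$, whose projections $P_n$ have norm at most $2+4\sqrt2<8$. By Lemma \ref{perm}(c), these bases satisfy (iii).

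Define $\sigma:V_X\to W$ by $(\sigma v)_{k,l}=v_k$. Since $\sum_kb_k^4/N_k\leq1$, we have $\|\sigma\|\leq2$. Let $\varphi=\sigma\iota$. Given $f\in B_{X^*}$, take $v^*$ from Lemma \ref{fdd}(a) and put $w_f^*(w)=\E\,v^*(\Theta_uw)$. Then $\|w_f^*\|\leq2$ and $\varphi^*w_f^*=f$. If the $n$-th basis vector belongs to the component $(k,l)$, then $k\leq n$ and
$$\E\,\Theta_uP_n\sigma v=\Big(1-\frac{l-1}{N_k}\Big)Q_{k-1}v+\frac{l-1}{N_k}Q_kv+\frac{v'}{N_k},$$
where $v'$ is an orthogonal projection of $v_k$. Consequently,
\begin{equation}\label{slack}
\|\varphi^*P_n^*w_f^*\|\leq1-2^{-k-1}+2b_k/N_k\leq1-2^{-n-2}.
\end{equation}

\emph{A rational norm.} Let $B_n$ be the unit ball of $\R^n$ for the norm $\sup_m\|P_mw\|$, and let
$$\Gamma_n=\overline{\conv}\big(P_n\varphi(B_X)\cup\tfrac14B_n\big).$$
Then $\frac14B_n\subset\Gamma_n\subset16B_n$ and $P_n\Gamma_{n+1}\subset\Gamma_n$. Choose a symmetric rational polytope $C_n$ with
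$$\Gamma_n\subset C_n\subset(1+2^{-n-2})\Gamma_n.$$
This choice is Borel, since the support function of $\Gamma_n$ at each rational vector is Borel in $X$. By \eqref{slack}, $|w_f^*|\leq1$ on $C_n$ for every $f\in B_{X^*}$. Define symmetric rational polytopes by
$$K_1=C_1,\qquad K_{n+1}=\conv\Big(K_n\cup\big(C_{n+1}\cap(K_n\times\R)\big)\Big).$$
Then $P_nK_{n+1}=K_{n+1}\cap\R^n=K_n$, and by induction
$$\Gamma_n\subset K_n\subset\conv(C_1\cup\dots\cup C_n)\subset32B_n.$$
Hence the $K_n$ are the sections of the unit ball of a norm $|\cdot|$ on $W$ for which the basis is monotone. It is equivalent to the original norm with absolute constants. Let $Y_X=(W,|\cdot|)$ and $\varphi_X=\varphi$.

Since $P_n\varphi(B_X)\subset K_n$, we have $|\varphi x|\leq\|x\|$. Since $|w_f^*|\leq1$ on every $K_n$, we have $|\varphi x|\geq w_f^*(\varphi x)=f(x)$ for all $f\in B_{X^*}$. So $\varphi_X$ is an isometry.
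\end{proof}

By (iv) and (R1), Theorem \ref{bases} already gives the first part of Corollary \ref{corsuper}.

\subsection{Embedding the bases into a single space.}

Let $T$ be the set of all sequences $t_n(X)=(K_1(X),\dots,K_n(X))$, with $X\in\B$ and $n\geq1$, ordered by $\preceq$. It is countable. Enumerate it so that each node comes after its predecessors. Then the number of a node is at least its length.

A \emph{segment} is a set $I=\{t\mid s\preceq t\preceq u\}$. Two segments are \emph{incomparable} if no node of one is comparable with a node of the other. For $z\in c_{00}(T)$ and a segment $I$ with last node $t_n(X)$, let $|z|_I$ be the norm in $Y_X$ of the vector whose $i$-th coordinate is $z(t_i(X))$ if $t_i(X)\in I$, and $0$ otherwise. This does not depend on the choice of $X$. We put $|z|_\emptyset=0$. If $I\subset J$, then $|z|_I\leq2|z|_J$, and $|z|_I\leq|z|_J$ when $I$ is an initial part of $J$.

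If $\B$ is uniformly superreflexive, then so is $\{Y_X\}$, by Theorem \ref{bases}(iv) and (R1). In that case, take $q\geq2$ for which (R3) holds in the $\ell_2$-sum of the $Y_X$. Otherwise take $q=2$.

Let $\D=\{2^n\mid n\in\mathbb Z\}$. From now on $N$, $\lambda$ and $\kappa$ range over $\D$. Define
$$S_N(z)=\max_{\cQ}\sum_{I\in\cQ}|z|_I^q,\qquad\|z\|_0^q=\sum_{N}N^{-1/2}S_N(z),$$
where $\cQ$ ranges over the families of at most $N$ pairwise incomparable segments. In particular $S_N=0$ for $N<1$. A change of variable gives
\begin{equation}\label{scale}
\sum_NN^{-1/2}S_{\lambda N}(z)=\lambda^{1/2}\|z\|_0^q.
\end{equation}
Let $Z$ be the completion of $c_{00}(T)$ under
$$\|z\|=\max\Big\{\sup_{u\in T}|z|_{\{t\,\mid\, t\preceq u\}},\ \tfrac14\|z\|_0\Big\}.$$
We have $\frac14\|z\|_0\leq\|z\|\leq\|z\|_0$. An initial part of the enumeration meets each segment in an initial part, so the unit vectors $(e_t)$ form a monotone basis of $Z$.

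Suppose that $z$ is supported on the branch $\{t_n(X)\mid n\geq1\}$, and let $|z|$ be its norm in $Y_X$. At most one member of an incomparable family meets the branch, so $\|z\|_0^q\leq4\cdot2^q|z|^q\leq4^q|z|^q$. It follows that
\begin{equation}\label{branch}
\|z\|=|z|.
\end{equation}

To study $Z$, we cut segments along the level sets of a measure. For a finitely supported positive measure $\mu$ on $T$, put $\hat\mu(t)=\mu\{u\mid t\preceq u\}$. Write $\langle\lambda\rangle=\max(\lambda,1/\lambda)^{1/4}$, and note that
\begin{equation}\label{series}
\sum_\lambda\langle\lambda\rangle\min(1,\lambda)\,\lambda^{-1/2}<\infty.
\end{equation}

\begin{lemma}\label{layers}
If $\mu$ has mass at most $N$, then $\{t\mid\lambda/2<\hat\mu(t)\leq\lambda\}$ is the union of a family $\cL_\lambda(\mu)$ of at most $2N/\lambda$ pairwise incomparable segments. If $\hat\mu>0$ on a segment $I$, then for every $\lambda$,
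\begin{equation}\label{holder}
|z|_I^q\leq C\sum_\kappa\langle\kappa/\lambda\rangle\sum_{J\in\cL_\kappa(\mu)}|z|_{I\cap J}^q,
\end{equation}
where $C$ depends only on $q$.
\end{lemma}

\begin{proof}
The function $\hat\mu$ is nonincreasing along branches. A node of the level set cannot have two incomparable extensions in the level set, since their masses would add up to more than $\lambda$. So the level set is a union of pairwise incomparable segments. Their first nodes have disjoint cones, each of mass greater than $\lambda/2$, which bounds their number.

The nonempty sets $I\cap J$ partition $I$, and there is at most one for each $\kappa$. The triangle inequality and H\"older's inequality give \eqref{holder}.
\end{proof}

\begin{lemma}\label{ZUL}
The basis of $Z$ satisfies $U(\alpha)$ and, in the reflexive case, $L(\beta)$.
\end{lemma}

\begin{proof}
The traces of successive intervals of the enumeration on a segment are successive subsegments, and the length of a node is at most its number. So, by the shifting principle, the estimates of Theorem \ref{bases}(iii) apply on every segment, in the forms given by Lemma \ref{perm}(a).

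Given $\eps>0$, we therefore have $\xi<\omega^\alpha$ and $\delta>0$ such that $|\sum a_iz_i|_I^q\leq\eps\sum a_i|z_i|_I^q$ for all segments $I$, all $(\xi,\delta)$-small systems and all $z_i=A_iz_i$. Summing over $I\in\cQ$ and then over $N$ gives $\|\sum a_iz_i\|_0^q\leq\eps\sum a_i\|z_i\|_0^q$. This proves $U(\alpha)$.

In the reflexive case, given $\eps\in(0,1)$, take $\xi<\omega^\beta$ and $\delta>0$ such that $\sum a_i|A_iz|_J^q\leq\eps|z|_J^q$ for all segments $J$ and all $(\xi,\delta)$-small systems. Fix such a system, with all $a_i>0$, and fix $z\in c_{00}(T)$ and $N$. Choose families $\cQ_i$ attaining $S_N(A_iz)$. Let $\mu$ be the sum over $i$ of the measures which put mass $a_i$ at the last node of each $I\in\cQ_i$. Its mass is at most $N$.

A segment $J\in\cL_\lambda(\mu)$ meets at most one member of each $\cQ_i$. The sum of the $a_i$ for which it meets one is at most $\hat\mu(\min J)\leq\lambda$. Since $|A_iz|_{I\cap J}\leq2|A_iz|_J\leq4|z|_J$, we get
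$$\sum_ia_i\sum_{I\in\cQ_i}|A_iz|^q_{I\cap J}\leq C\min(\eps,\lambda)|z|_J^q.$$
Lemma \ref{layers} now gives
$$\sum_ia_iS_N(A_iz)\leq C\sum_\lambda\langle\lambda\rangle\min(\eps,\lambda)S_{2N/\lambda}(z).$$
Multiply by $N^{-1/2}$ and sum over $N$. By \eqref{scale},
$$\sum_ia_i\|A_iz\|_0^q\leq C\|z\|_0^q\sum_\lambda\langle\lambda\rangle\min(\eps,\lambda)\lambda^{-1/2}.$$
By \eqref{series}, the last sum tends to $0$ with $\eps$. This proves $L(\beta)$.
\end{proof}

\begin{lemma}\label{Zsuper}
If $\B$ is uniformly superreflexive, then $Z$ is superreflexive.
\end{lemma}

\begin{proof}
We show that, if $m$ is a power of $2$, every dyadic martingale $(M_k)_{k=0}^m$ in $c_{00}(T)$ satisfies
\begin{equation}\label{goal}
\sum_{k=1}^m\E\|dM_k\|_0^q\leq Cm^{1/2}\,\E\|M_m\|_0^q,
\end{equation}
with $C$ independent of $m$. After applying a large basis projection, the martingales in (R2) would violate \eqref{goal}, so this suffices.

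Fix $N\geq1$. Up to sign, $dM_k$ is determined at time $k-1$. So we can choose a family $\cQ_k$ attaining $S_N(dM_k)$ which is also determined at time $k-1$. Let $\mu_k$ be the sum of the unit masses at the last nodes of the members of $\cQ_1,\dots,\cQ_k$, counted with multiplicity. For $\lambda\geq1$ and $Q\in\cQ_j$, define a possibly empty segment
$$I(j,Q,\lambda)=\{t\preceq\max Q\mid\hat\mu_j(t)\leq\lambda\},$$
and put
$$\Phi_{k,\lambda}(z)=\frac1\lambda\sum_{j\leq k}\sum_{Q\in\cQ_j}|z|^q_{I(j,Q,\lambda)}.$$
We combine three estimates for these random functions.

First, let $J\in\cL_\lambda(\mu_k)$. More than $\lambda/2$ pairs $(j,Q)$, with $j\leq k$ and $Q\in\cQ_j$, satisfy $\max J\preceq\max Q$. For each of them $J\subset I(j,Q,\lambda)$, because $\hat\mu_j\leq\hat\mu_k\leq\lambda$ on $J$. Different $J\in\cL_\lambda(\mu_k)$ give different pairs. Hence
$$\sum_{J\in\cL_\lambda(\mu_k)}|z|_J^q\leq2^{q+1}\Phi_{k,\lambda}(z).$$
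The function $\hat\mu_k$ is integer valued and is positive on each member of $\cQ_k$. Each $J$ meets at most one such member. So \eqref{holder} gives
\begin{equation}\label{one}
S_N(dM_k)\leq C\sum_{\lambda\geq1}\lambda^{1/4}\Phi_{k,\lambda}(dM_k).
\end{equation}

Second, $I(j,Q,\lambda)$ is determined at time $j-1$. Condition on that time and apply the martingale inequality in (R3) to $(M_k)_{k\geq j-1}$ and the seminorm of this segment. Summing over $j$ and $Q$, we get
\begin{equation}\label{two}
\sum_{k=1}^m\E\,\Phi_{k,\lambda}(dM_k)\leq C\,\E\,\Phi_{m,\lambda}(M_m).
\end{equation}

Third, a node $t$ belongs to $I(j,Q,\lambda)$ exactly when $t\preceq\max Q$ and $\hat\mu_j(t)\leq\lambda$. The number of such pairs is $\hat\mu_{j'}(t)$, where $j'\leq m$ is the last index with $\hat\mu_{j'}(t)\leq\lambda$ and $\mu_0=0$. So the traces of these segments on any $J\in\cL_\kappa(\mu_m)$ cover each node at most $\min(\lambda,\kappa)$ times. Being intervals in a chain, they split into at most $\min(\lambda,\kappa)$ families of disjoint intervals. Apply the second inequality in (R3) to each family, after completing it to a partition of $J$. This gives
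$$\sum_{j\leq m}\sum_{Q\in\cQ_j}|z|^q_{I(j,Q,\lambda)\cap J}\leq C\min(\lambda,\kappa)|z|_J^q.$$
Since $\mu_m$ has mass at most $mN$, Lemma \ref{layers} yields
\begin{equation}\label{three}
\Phi_{m,\lambda}(z)\leq C\sum_\kappa\langle\kappa/\lambda\rangle\min(1,\kappa/\lambda)\,S_{2mN/\kappa}(z).
\end{equation}

Combine \eqref{one}, \eqref{two} and \eqref{three}, multiply by $N^{-1/2}$, and sum over $N$. By \eqref{scale} and \eqref{series},
\begin{align*}
\sum_{k=1}^m\E\|dM_k\|_0^q&\leq C\sum_{\lambda\geq1}\lambda^{1/4}\sum_\kappa\langle\kappa/\lambda\rangle\min(1,\kappa/\lambda)\Big(\frac m\kappa\Big)^{1/2}\E\|M_m\|_0^q\\
&\leq Cm^{1/2}\sum_{\lambda\geq1}\lambda^{-1/4}\,\E\|M_m\|_0^q.
\end{align*}
The last series converges, so \eqref{goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $Z$ with an isometric copy in $C(\Delta)$. Let $\varphi_X(x)_n$ be the $n$-th coordinate of $\varphi_X(x)$, and define
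$$\psi(X,x)=\sum_n\varphi_X(x)_n\,e_{t_n(X)},\qquad\Psi(X)=\psi(X,\cdot)(X).$$
By \eqref{branch} and Theorem \ref{bases}, the series converges and $\psi(X,\cdot)$ is a linear isometry. Its partial sums are Borel in $(X,x)$, so $\psi$ is Borel. The space $\Psi(X)$ meets an open set if and only if some $\psi(X,d_n(X))$ belongs to that set, so $\Psi$ is Borel.

By Lemmas \ref{ZUL} and \ref{szlenk}, the monotone basis of $Z$ is shrinking and $\Sz(Z)\leq\omega^\alpha$. In the reflexive case, $Z$ is reflexive and $\Sz(Z^*)\leq\omega^\beta$. The reverse inequalities follow from (S1) and (S2). This proves (i) and (ii), and (iii) is Lemma \ref{Zsuper}.
\end{proof}

\end{document}
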